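\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Diffusion fronts with hard-core exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the lattice gas of Sapoval, Rosso and Gouyet, in which particles enter a half-plane from a source and diffuse with exclusion. On the triangular lattice, we prove that its front at time $t$ has width of order $t^{2/7}$, length of order $t^{3/14}$ per unit of source, and mass dimension $7/4$. Such laws had been proved for independent sites and for independent particles. The main step is to show that the exclusion process, from any initial configuration, looks like independent percolation on any $o(t)$ bulk sites where the density is non-degenerate. The order $t$ is optimal.
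\end{abstract}

\section{Introduction}

This paper is about the boundary of a cloud of particles that diffuse on a planar lattice with at most one particle per site. The particles come from a straight source. Those still connected to it form a cluster, whose outer edge is the \emph{diffusion front}. The exclusion rule creates correlations over the whole diffusion length, which is much larger than the width of the front. We show that the front does not feel them.

The problem goes back to Sapoval, Rosso and Gouyet \cite{SRG}, who introduced it in 1985 as a model for diffusion in a solid. They predicted that if the diffusion length is of order $N$, then the front has width $N^{4/7}$, length $N^{3/7}$ per unit of source, and dimension $7/4$ on scales below its width. Their arguments and their simulations rest on one simplification. The gas is replaced by independent sites with the same density profile, a model now called gradient percolation.

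That simplified model is well understood on the triangular lattice. Nolin \cite{N1} proved the predicted exponents for it, from Smirnov's theorem \cite{Sm}, the arm exponents \cite{SmW} and Kesten's scaling relations \cite{Ke}. In \cite{N} he treated an actual particle system, made of independent random walks. The key idea there is that \emph{the front is determined by a negligible fraction of the particles}, and that on the corresponding set of sites the system can be coupled with independent percolation. The coupling comes from Poisson thinning. It needs the walks to be independent, and exclusion is explicitly left out in \cite{N}.

Our aim is to prove the predictions for the gas with exclusion. The approximations of the exclusion process by product measures that we know of do not give the required coupling. The estimates of \cite{FPSV} concern correlations of a fixed order, while a piece of front involves a power of $N$ sites. The entropy bound of Jara and Menezes \cite{JM} is for smooth initial profiles, and is of order $\log N$ in the plane. The sharp results of Salez \cite{Sa}, Chen \cite{Ch}, and Hermon, Kozma and Salez \cite{HKS} address cutoff on finite graphs, which takes place when the profile is already almost flat.

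We keep the strategy of \cite{N} and replace Poisson thinning by an inequality. The law of the exclusion process is strongly Rayleigh \cite{BBL}, and we show that for such a law every centered moment is controlled by a \emph{permanent of covariances}. All orders can then be summed at once. This gives two results.
\begin{itemize}
\item On a sparse set of sites, the exclusion process is close to independent percolation, whatever the initial configuration and the reservoirs. The comparison holds in ratio, even for stretched-exponentially rare events (Theorem \ref{indep}).
\item The width, length and mass function of the front obey the laws predicted in \cite{SRG}, up to multiplicative constants. A macroscopic piece of the front can be coupled to agree edge by edge with the front of gradient percolation (Theorem \ref{main}).
\end{itemize}

We end with two variants. One is the steady state between a source and a sink, the standard example of long-range correlations out of equilibrium \cite{Sp}. The other is a gas with no gradient, where SLE(6) appears on scales at which the configuration is asymptotically singular with respect to independent percolation. As in \cite{N1,N}, we work on the triangular lattice, since we rely on its critical exponents.

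\section{Setup and statement of the results}

\subsection{Description of the model}

A site of the triangular lattice $\mathbb{T}$ is written $z=a+be^{i\pi/3}$, with \emph{column} $a=a(z)$ and \emph{height} $b=b(z)$. Products of intervals denote parallelograms in these coordinates. Distances and balls $B(z,r)$ are Euclidean. Each edge is uniquely of the form $\{z,z+v\}$ with $v\in\{1,e^{i\pi/3},e^{2i\pi/3}\}$, and we regard it as located at $z$. We also identify it with its dual edge on the hexagonal lattice. The constants $c,C>0$ may change from line to line, $f\asymp g$ stands for $cg\le f\le Cg$, and we omit integer parts.

Fix a configuration $\eta_0\in\{0,1\}^{\mathbb{T}}$ and a set $Z$ of \emph{reservoir} sites, possibly empty. Every edge rings at rate $1/6$. If neither endpoint is in $Z$, their states are exchanged. If exactly one is in $Z$, its state is copied to the other. Sites of $Z$ never change.

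Equivalently, start from $x$ at time $t$, go back in time, and cross every ringing edge that is met. This gives a rate one simple random walk $(X^x_u)$, and
\begin{equation}\label{backward}
\eta_t(x)=\eta_0\big(X^x_{t\wedge\tau_x}\big),
\end{equation}
where $\tau_x$ is its hitting time of $Z$. If $Z\ne\emptyset$, this formula also defines the steady state $\eta_\infty$, which is the limit in law of $\eta_t$. We write $\mu$ for the law of $\eta_t$, and set
$$p_t(x)=\EE[\eta_t(x)],\qquad J_t(x,y)=-\Cov(\eta_t(x),\eta_t(y))\quad(x\ne y),\qquad J_t(x,x)=0.$$

The \emph{source model} is the case $Z=\{b\le0\}$, $\eta_0=\mathbf{1}_Z$. The \emph{land} is the occupied cluster containing $Z$. Each column has a.s.\ finitely many particles above the source, so the upper ends of all the columns lie in one vacant cluster, the \emph{sea}. The \emph{front} $F$ is the set of edges with one endpoint in the land and the other in the sea.

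Let $F_k=\{e\in F:0\le a(e)<k\}$. We study the limits, as $k\to\infty$, of the following quantities:
\begin{itemize}
\item $|F_k|/k$, which gives the \emph{length per column} $\mathcal{L}$;
\item the empirical mean and standard deviation of $b(e)$ over $e\in F_k$, which give the \emph{position} $\mathcal{H}$ and the \emph{width} $\mathcal{W}$;
\item the average over $e\in F_k$ of the number of edges of $F$ within distance $r$ of $e$, which gives the \emph{mass function} $\mathcal{M}(r)$.
\end{itemize}

\subsection{Main ingredients}

\subsubsection*{Random walk and density profile}

Let $P_u$ be the kernel of the walk. We use the standard bounds (see \cite[Chapter 2]{LL})
\begin{equation}\label{heat}
P_u(x,z)\le\frac{C}{1+u+|x-z|^2},\qquad \EE|X^x_u-x|^4\le C(1+u)^2.
\end{equation}
The height $Y$ of a walk from the origin jumps by $+1$ and by $-1$ at rate $1/3$ each. In the source model $p_t$ is a function $p(b)$ of the height, and the reflection principle gives
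$$p(b)=\PP(Y_t\ge b)+\PP(Y_t>b)\qquad(b\ge0).$$
Let $h$ be the largest height with $p(h)\ge1/2$, and let $N$ be an even integer closest to $1/(p(h)-p(h+1))$. By the Local Central Limit Theorem, $N\asymp h\asymp\sqrt t$ as $t\to\infty$, and the second differences of $p$ on $\{b\geq 0\}$ are $O(1/t)$. Hence, for $b\ge0$,
\begin{equation}\label{profile}
\begin{gathered}
0\le p(b)-p(b+1)\le\frac CN,\qquad \sum_{b'\ge0}p(b')\le CN,\\
\Big|p(b)-\frac12+\frac{b-h}{N}\Big|\le C\Big(\frac1N+\frac{(b-h)^2}{N^2}\Big).
\end{gathered}
\end{equation}

\subsubsection*{Strongly Rayleigh measures}

A law on $\{0,1\}^A$, with $A$ finite, is \emph{strongly Rayleigh} if $\EE\prod_x\zeta_x^{\eta(x)}\ne0$ whenever all the $\zeta_x$ have positive imaginary part. Borcea, Br\"and\'en and Liggett \cite{BBL} showed that this class contains the point masses and is closed under products, marginals and limits. It is also closed under exchanging two given coordinates with a given probability \cite[Theorem 4.20]{BBL}.

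It follows that \emph{every finite marginal of $\mu$ is strongly Rayleigh}. Indeed, resetting a coordinate with a given probability amounts to adding a deterministic coordinate, exchanging the two with that probability, and taking a marginal. So the semigroup of each single edge preserves the class. Trotter's formula gives the claim when $Z$ has finite complement, and (\ref{backward}) allows us to pass to general $Z$ and to $t=\infty$.

Strongly Rayleigh laws are negatively associated \cite[Theorem 4.9]{BBL}. Thus $J_t\ge0$, and for every finite set $S$,
\begin{equation}\label{neg}
\mu(\eta\equiv1\text{ on }S)\le\prod_{x\in S}p_t(x),\qquad \mu(\eta\equiv0\text{ on }S)\le\prod_{x\in S}(1-p_t(x)).
\end{equation}

\subsubsection*{Two classical inequalities}

The first is van der Waerden's inequality, proved by Egorychev and Falikman: a doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m\ge3^{-m}$. See \cite{Gu} for a proof and references.

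The second is hypercontractivity \cite[Theorem 10.21]{OD}. If $\nu$ is a product measure on $\{0,1\}^A$ with parameters in $[\delta,1-\delta]$, and $g$ is a polynomial of degree at most $m$, then
\begin{equation}\label{hyper}
\|g\|_{L^s(\nu)}\le(s/\delta)^{m/2}\|g\|_{L^2(\nu)}\qquad(s\ge2).
\end{equation}

\subsubsection*{Near-critical percolation}

Let $\xi(\theta)$ be the characteristic length of homogeneous percolation with parameter $\theta\in[1/4,1/2)$. The critical two-arm and four-arm exponents are $1/4$ and $5/4$ \cite{SmW}, and these power laws hold up to constants by Du, Gao, Li and Zhuang \cite{DGLZ}. Together with Kesten's theory \cite{Ke}, in the form given in \cite{N2}, this yields the following facts.
\begin{enumerate}[(P1)]
\item $\xi(\theta)\asymp(1/2-\theta)^{-4/3}$ \cite[Proposition 34]{N2}.
\item At parameter $\theta$, an annulus of radii $r$ and $2r$ is crossed by an occupied path with probability at most $C\exp(-cr/\xi(\theta))$. The same holds for a parallelogram with both sides of order $r$ \cite[Lemma 39]{N2}.
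\item Fix $K$, and consider a product measure with parameters in $[\theta,1-\theta]$. For $1\le r\le r'\le K\xi(\theta)$, an annulus of radii $r$ and $r'$ is crossed by paths of both colors with probability at most $C_K(r/r')^{1/4}$ \cite[Proposition 17 and Theorem 27]{N2}.
\item In the same setting, let $e$ be an edge located at $0$, and let $2\le n\le K\xi(\theta)$. With probability at least $c_Kn^{-1/4}$, one endpoint of $e$ is joined to height $-10n$ by an occupied path in $[-n,n]\times[-10n,n]$, and the other is joined to height $10n$ by a vacant path in $[-n,n]\times[-n,10n]$. This is the separation and extension of arms \cite[Theorems 11 and 27, Lemma 13]{N2}.
\end{enumerate}

\subsection{Statement of the results}

By \emph{gradient percolation} we mean the product measure with parameter
\begin{equation}\label{gp}
q(z)=\frac12-\frac{b(z)-h}{N},\quad\text{truncated to }[0,1].
\end{equation}
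Its land and sea are the clusters containing $\{b\le h-N/2\}$ and $\{b\ge h+N/2\}$. We write $\mathcal{L}^*$, $\mathcal{W}^*$ and $\mathcal{M}^*(r)$ for the quantities attached to its front.

\begin{theorem}\label{main}
Consider the source model at a sufficiently large time $t$, and recall that $N\asymp\sqrt t$.
\begin{enumerate}[(i)]
\item Almost surely, $F$ is a single bi-infinite simple path. The limits $\mathcal{L}$, $\mathcal{H}$, $\mathcal{W}$ and $\mathcal{M}(r)$ exist and are deterministic.
\item We have $\mathcal{H}=h+O(N^{4/7-c})$ and, uniformly for $1\le r\le N^{4/7}$,
$$\mathcal{W}\asymp N^{4/7},\qquad\mathcal{L}\asymp N^{3/7},\qquad\mathcal{M}(r)\asymp r^{7/4}.$$
\item The ratios $\mathcal{W}/\mathcal{W}^*$, $\mathcal{L}/\mathcal{L}^*$ and $\mathcal{M}(r)/\mathcal{M}^*(r)$ are $1+O(N^{-c})$, uniformly in the same range.
\item For every $\epsilon>0$, the model can be coupled with gradient percolation so that, with probability tending to $1$, the two fronts have the same edges in the columns $|a|\le N^{8/7-\epsilon}$.
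\end{enumerate}
\end{theorem}

The next result takes the place of the Poisson approximation in \cite{N}. It makes no assumption on the geometry.

\begin{theorem}\label{indep}
For each $\delta\in(0,1/2]$ there is a constant $C$ with the following property. Let $Z$ and $\eta_0$ be arbitrary, $R\ge1$ and $t\ge R^2$, with $t=\infty$ allowed if $Z\neq\emptyset$. Let $A$ be a non-empty set of at most $R^2$ sites, at distance at least $R$ from $Z$. Let $\nu$ be a product measure on $\{0,1\}^A$ with parameters $q(x)\in[\delta,1-\delta]$, and put
$$\kappa=\frac{|A|}{R^2}\log\frac{2R^2}{|A|}+\sum_{x\in A}\big(p_t(x)-q(x)\big)^2.$$
Then for every $s\ge2$ with $Cs\kappa\le1$, and every event $E$ depending only on $A$,
\begin{equation}\label{ratio}
|\mu(E)-\nu(E)|\le C\sqrt{s\kappa}\,\big(\nu(E)+\exp(-s)\big).
\end{equation}
\end{theorem}

With $q=p_t$ and $s=2$, the total variation distance on $A$ tends to $0$ as soon as $|A|=o(R^2)$. Section \ref{flat} shows that the order $R^2$ cannot be improved.

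\section{Proofs}

\subsubsection*{From covariances to all correlations}

Write $\|J\|_{\HS}^2=\sum_{x,y}J(x,y)^2$, and let $J_S$ be the restriction of a matrix $J$ to $S\times S$. The use of matrix scaling in the next lemma is inspired by Gurvits' work on stable polynomials \cite{Gu}. Permanents also appear, for exchangeable mixtures, in the $\chi^2$ bounds of Han and Niles-Weed \cite{HN}.

\begin{lemma}\label{perm}
Let $\eta$ have a strongly Rayleigh law on $\{0,1\}^A$, with means $p(x)$. Let $J$ have off-diagonal entries $-\Cov(\eta(x),\eta(y))$ and zero diagonal, and set $v(S)=\EE\prod_{x\in S}(\eta(x)-p(x))$. If $|S|=m\ge1$ and $\alpha\in(0,\infty)^S$, then
\begin{equation}\label{amgm}
v(S)^2\prod_{x\in S}\alpha_x^2\le\Big(\frac{\alpha^TJ_S\alpha}{m}\Big)^m.
\end{equation}
Moreover,
\begin{equation}\label{level}
v(S)^2\le3^m\per J_S\qquad\text{and}\qquad\sum_{|S|=m}v(S)^2\le\big(3\|J\|_{\HS}\big)^m.
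\end{equation}
\end{lemma}

\begin{proof}
Consider the real polynomial
$$Q(\lambda)=\EE\prod_{x\in S}\big(1+\lambda\alpha_x(\eta(x)-p(x))\big)=\prod_{x\in S}\big(1-\lambda\alpha_xp(x)\big)\cdot\EE\prod_{x\in S}\zeta_x^{\eta(x)},$$
where $\zeta_x=1+\lambda\alpha_x/(1-\lambda\alpha_xp(x))$. If $\operatorname{Im}\lambda>0$, then
$$\operatorname{Im}\zeta_x=\frac{\alpha_x\operatorname{Im}\lambda}{|1-\lambda\alpha_xp(x)|^2}>0,$$
so $Q(\lambda)\ne0$. Thus $Q$ has only real roots. As $Q(0)=1$, we may write $Q(\lambda)=\prod_{i=1}^m(1+\beta_i\lambda)$ with real $\beta_i$, some possibly zero. The coefficients of $\lambda$, $\lambda^2$ and $\lambda^m$ give
$$\sum_i\beta_i=0,\qquad\sum_i\beta_i^2=\alpha^TJ_S\alpha,\qquad\prod_i\beta_i=v(S)\prod_{x\in S}\alpha_x.$$
Now (\ref{amgm}) is the arithmetic-geometric mean inequality for the $\beta_i^2$.

Let $J'$ be obtained by adding $\gamma>0$ to every entry of the non-negative matrix $J_S$. Since $\alpha^TJ'\alpha\ge\gamma\sum_x\alpha_x^2$, the function $\frac12\alpha^TJ'\alpha-\sum_x\log\alpha_x$ has a minimizer in $(0,\infty)^S$. At this point $\alpha_x(J'\alpha)_x=1$ for all $x$, so the symmetric matrix $(\alpha_xJ'(x,y)\alpha_y)$ is doubly stochastic. In particular $\alpha^TJ_S\alpha\le m$. By (\ref{amgm}) and van der Waerden's inequality,
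$$v(S)^2\le\prod_{x\in S}\alpha_x^{-2}\le3^m\per J'.$$
Letting $\gamma\to0$ proves the first part of (\ref{level}).

Finally, since $J$ has non-negative entries,
$$\sum_{|S|=m}\per J_S\le\frac1{m!}\sum_{\pi\in\mathfrak{S}_m}\ \sum_{x\in A^m}\prod_{i=1}^mJ(x_i,x_{\pi(i)})=\frac1{m!}\sum_{\pi\in\mathfrak{S}_m}\ \prod_{\text{cycles }\omega\text{ of }\pi}\tr J^{|\omega|}.$$
We have $\tr J=0$, and $0\le\tr J^k\le\|J\|_{\HS}^k$ for $k\ge2$. So each product on the right is at most $\|J\|_{\HS}^m$.
\end{proof}

\subsubsection*{Covariances away from the reservoirs}

We first recall the interior gradient estimate for the heat equation.

\begin{lemma}\label{grad}
Let $\rho\ge1$ and $\rho^2\le t<\infty$. If $z$ and $z'$ are neighbors, both at distance at least $\rho$ from $Z$, then $|p_t(z)-p_t(z')|\le C/\rho$.
\end{lemma}

\begin{proof}
The reflection exchanging $z$ and $z'$ is a symmetry of $\mathbb{T}$. Let two walks from $z$ and $z'$ make mirror jumps, except that when they are neighbors, their jumps onto each other are made independently. After their meeting time $T$ they move together.

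Until $T$, their distance is a non-negative integer martingale started at $1$. Its jumps have size at most $2$ and occur at rate at least $1$. By optional stopping, it reaches $[k,\infty)$ with probability at most $1/k$, and it leaves $(0,k)$ in mean time at most $k+2$. Hence $\PP(T>u)\le C/\sqrt u$, and $\EE[T\wedge\rho^2]\le C\rho$. By Doob's inequality, the probability that one of the walks travels a distance $\rho$ by time $T\wedge\rho^2$ is at most $C/\rho$. So with probability at least $1-C/\rho$ they meet by time $t$ without having visited $Z$. We conclude by (\ref{backward}).
\end{proof}

\begin{lemma}\label{cov}
Let $R\ge1$ and $t\ge R^2$. If $x\ne y$ are at distance at least $R$ from $Z$, then
$$0\le J_t(x,y)\le\frac{C}{R^2}\log\Big(2+\frac R{|x-y|}\Big).$$
\end{lemma}

\begin{proof}
We may assume that $R\ge4$ and, by taking a limit, that $t<\infty$. Let $P^Z_u$ be the kernel of the walk killed on $Z$. Let $K_u$ be the kernel of the two-particle exclusion process on unordered pairs, and $K^Z_u$ the same kernel killed when either particle hits $Z$. These kernels are symmetric. Write $\nabla_ep$ for the difference of $p$ along $e$, and $\Gamma_t(z)=\frac16\sum_{e\ni z}(\nabla_ep_t)^2$.

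We start from two classical identities (compare \cite{Sp,FPSV}). If $\Delta$ and $\Delta_2$ are the generators of $P$ and $K$, then outside $Z$ we have $\partial_tp_t=\Delta p_t$, and the function $\EE[\eta_t(x)\eta_t(y)]$ solves the heat equation for $\Delta_2$. Therefore
\begin{align*}
(\partial_t-\Delta)\big(p_t(1-p_t)\big)&=\Gamma_t,\\
(\partial_t-\Delta_2)J_t(x,y)&=\tfrac16\mathbf{1}_{x\sim y}\,(p_t(x)-p_t(y))^2.
\end{align*}
Both functions vanish at time $0$ and when an argument is in $Z$. Duhamel's formula gives
\begin{gather}
\int_0^t\sum_zP^Z_u(x,z)\,\Gamma_{t-u}(z)\,du=p_t(x)(1-p_t(x))\le\frac14,\label{energy}\\
J_t(x,y)=\frac16\int_0^t\sum_eK^Z_u(\{x,y\},e)\,(\nabla_ep_{t-u})^2\,du.\label{duhamel}
\end{gather}
Also, (\ref{neg}) applied to the process started from $\mathbf{1}_{\{x,y\}}$ gives, for all $z\ne z'$,
\begin{equation}\label{pair}
K^Z_u(\{x,y\},\{z,z'\})\le\psi_u(z)\psi_u(z'),\qquad\psi_u=P^Z_u(x,\cdot)+P^Z_u(y,\cdot).
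\end{equation}

Call $(u,e)$ \emph{near} if $u\le R^2/2$ and $e$ has an endpoint within distance $R/2$ of $x$ or $y$. If $(u,\{z,z'\})$ is not near, then $\psi_u(z')\le C/R^2$ by (\ref{heat}). By (\ref{pair}) and (\ref{energy}), such terms contribute to (\ref{duhamel}) at most
$$\frac C{R^2}\int_0^t\sum_z\psi_u(z)\,\Gamma_{t-u}(z)\,du\le\frac C{R^2}.$$

For the near terms we need some decay of $K_u$. By (\ref{pair}) with $Z=\emptyset$, all entries of $K_u$ are at most $C(1+u)^{-2}$. Let $S$ and $S'$ be pairs at Hausdorff distance $d>0$. In the sum $K_u(S,S')=\sum_UK_{u/2}(S,U)K_{u/2}(S',U)$, every $U$ is at distance at least $d/2$ from $S$ or from $S'$. The fourth moment bound in (\ref{heat}) thus gives $K_u(S,S')\le C(1+u)^{-2}(1+u)^2d^{-4}$. Altogether,
$$K_u(S,S')\le C(1+u+d^2)^{-2}.$$
For $S=\{x,y\}$ and $S'=e$ we have $1+d\ge c(|x-y|+\dist(x,e))$, so that
$$\sum_eK_u(\{x,y\},e)\le\frac C{1+u+|x-y|^2}.$$
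On the near terms, Lemma \ref{grad} with $\rho=R/4$ gives $|\nabla_ep_{t-u}|\le C/R$. Since $K^Z_u\le K_u$, they contribute at most
$$\frac C{R^2}\int_0^{R^2}\frac{du}{1+u+|x-y|^2}\le\frac C{R^2}\log\Big(2+\frac R{|x-y|}\Big).\qedhere$$
\end{proof}

\subsubsection*{Proof of Theorem \ref{indep}}

Let $J$ be the restriction of $J_t$ to $A$. The $j$-th closest site to a given site is at distance at least $c\sqrt j$ from it. By Lemma \ref{cov},
$$\|J\|_{\HS}^2\le\frac{C|A|}{R^4}\sum_{j=1}^{|A|}\log^2\Big(2+\frac{CR}{\sqrt j}\Big)\le\frac{C|A|^2}{R^4}\log^2\frac{2R^2}{|A|}.$$
Thus $\|J\|_{\HS}\le C\kappa$. For $S\subseteq A$, set
\begin{equation}\label{phi}
\varphi(S)=\EE\prod_{x\in S}(\eta_t(x)-q(x))=\sum_{U\subseteq S}v(U)\prod_{x\in S\setminus U}(p_t(x)-q(x)),
\end{equation}
with $v(\emptyset)=1$. By the Cauchy--Schwarz inequality and (\ref{level}),
$$\sum_{|S|=m}\varphi(S)^2\le2^m\sum_{j=0}^m\big(3\|J\|_{\HS}\big)^j\Big(\sum_{x\in A}(p_t(x)-q(x))^2\Big)^{m-j}\le(C\kappa)^m.$$
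The density of the marginal of $\mu$ on $A$ with respect to $\nu$ has the orthogonal expansion $g=1+\sum_{m\ge1}g_m$, where
$$g_m(\eta)=\sum_{|S|=m}\varphi(S)\prod_{x\in S}\frac{\eta(x)-q(x)}{q(x)(1-q(x))}.$$
Hence $\|g_m\|_{L^2(\nu)}^2\le(C\kappa/\delta)^m$, and (\ref{hyper}) gives $\|g_m\|_{L^s(\nu)}\le(C_0s\kappa)^{m/2}$ for some $C_0=C_0(\delta)$. If $C_0s\kappa\le1/4$, we can sum over $m$, and H\"older's inequality yields
$$|\mu(E)-\nu(E)|\le\|g-1\|_{L^s(\nu)}\,\nu(E)^{1-1/s}\le2\sqrt{C_0s\kappa}\;\nu(E)^{1-1/s}.$$
Finally $\nu(E)^{1-1/s}\le3(\nu(E)+\exp(-s))$, as one sees by comparing $\nu(E)$ with $\exp(-s)$. \qed

\subsubsection*{Estimates for gradient percolation}

For the rest of this section, $\mu$ is the source model and $\nu$ is the gradient percolation (\ref{gp}). Fix $\epsilon\in(0,1/35]$, take $N$ large, and set
$$\sigma=N^{4/7},\qquad w=N^{4/7+\epsilon},\qquad L=N^{8/7-6\epsilon}.$$
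By (P1), $\xi(1/2-K\sigma/N)\asymp\sigma$ for each fixed $K$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$.

A \emph{window} is a parallelogram $I\times[h-2w,h+2w]$. An edge \emph{has arms} in a window if, inside the window, one of its endpoints is joined to the bottom side by an occupied path, and the other to the top side by a vacant path. The next lemma is a version up to constants of the estimates in \cite{N1}.

\begin{lemma}\label{gplemma}
Write $k(e)=|b(e)-h|/\sigma$.
\begin{enumerate}[(a)]
\item If $k(e)\le1$, then with $\nu$-probability at least $c\sigma^{-1/4}$ the edge $e$ has arms in the window with $I=[a(e)-w,a(e)+w]$.
\item If $e$ and $f$ are edges at distance $d\le\sigma$, possibly equal, then
$$\nu(e,f\in F)\le C(1+d)^{-1/4}\sigma^{-1/4}\exp(-ck(e)).$$
\item If $|b(z)-h|\le\sigma$ and $1\le r\le\sigma$, then $F$ has an edge in $B(z,r)$ with $\nu$-probability at most $C(r/\sigma)^{1/4}$.
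\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $(a(e),h)$ as the origin. Let $G$ be the event in (P4) for the edge $e$ and $n=\sigma$, so that $\nu(G)\ge c\sigma^{-1/4}$. For $j\ge2$, put
$$H_j=[-2^j\sigma,2^j\sigma]\times[-2^{j+1}\sigma,-2^j\sigma],\quad V_j=[-2^j\sigma,2^j\sigma]\times[-2^{j+2}\sigma,-2^j\sigma].$$
Require an occupied horizontal crossing of $H_j$ and an occupied vertical crossing of $V_j$, for all $j$ up to the first one with $2^{j+2}\sigma\ge2w$. Require the corresponding vacant crossings of $-H_j$ and $-V_j$. Each crossing has probability at least $c$ by the Russo--Seymour--Welsh bounds, and at least $1-C\exp(-c2^j)$ by (P2). By the Harris inequality, they all occur with probability at least $c$.

Given the sites at heights in $(-4\sigma,4\sigma)$, the event $G$ is increasing in the sites below and decreasing in the sites above. So are the required crossings, which do not depend on the conditioned sites. By the Harris inequality again, $G$ and the crossings occur together with probability at least $c\sigma^{-1/4}$. They then join into the two arms, which stay within $w$ columns of $e$.

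(b) Let $k=k(e)$. We claim that an annulus of radii $1\le r\le r'\le2\sigma$ around $e$ or $f$ is crossed by both colors with probability at most
\begin{equation}\label{twoarm}
C(1+k)^{1/3}(r/r')^{1/4}.
\end{equation}
Its parameters are within $(k+5)\sigma/N$ of $1/2$. If this number exceeds $1/4$, then $(1+k)^{1/3}\ge c\sigma^{1/4}$ and the claim is trivial. Otherwise the corresponding characteristic length is at least $c\sigma(1+k)^{-4/3}$, and we apply (P3) with the outer radius reduced to $r'(1+k)^{-4/3}$. The claim is again trivial if that radius is below $r$.

An edge of $F$ has infinite arms of both colors. If $d\ge10$, we apply (\ref{twoarm}) to three disjoint annuli: those of radii $2$ and $d/3$ around $e$ and around $f$, and that of radii $2d$ and $2\sigma$ around $e$. If $d<10$, we use the single annulus of radii $2$ and $2\sigma$. In both cases the product of the bounds is at most $C(1+k)(1+d)^{-1/4}\sigma^{-1/4}$.

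If $k\ge100$, the annulus of radii $k\sigma/8$ and $k\sigma/4$ around $e$ is disjoint from the previous ones, and one color has parameter at most $1/2-\sigma/N$ throughout it. That color must cross it. By (P2) this gives a further factor $C\exp(-ck)$, which absorbs $1+k$.

(c) Both colors must cross from distance $r+1$ to distance $2\sigma$ from $z$, so this follows from (P3).
\end{proof}

\subsubsection*{Reading the front in a sparse set}

We now choose the set of sites to be observed:
$$A=[-2L,2L]\times[h-2w,h+2w].$$
By (\ref{profile}), all sites with $p\in[1/20,19/20]$ are at distance at least $cN$ from $Z$. On such sites, we can use Theorem \ref{indep} with $R=cN$. For the set $A$ and the measure $\nu$, (\ref{profile}) gives
$$\kappa\le CLw\Big(\frac{\log N}{N^2}+\frac{w^4}{N^4}\Big)\le CN^{-\epsilon}.$$
With $s=N^{\epsilon/2}$ we get, for every event $E$ depending only on $A$,
\begin{equation}\label{transfer}
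|\mu(E)-\nu(E)|\le CN^{-\epsilon/4}\big(\nu(E)+\exp(-N^{\epsilon/2})\big).
\end{equation}

It remains to see that $A$ determines the front. Call \emph{rare} the occupied sites above height $h$ and the vacant sites below it. For $|b(z)-h|\ge w$, let $D_z$ be the event that a path of rare sites starts at $z$ and reaches distance $w/4$ from $z$.

\begin{lemma}\label{rare}
Under both $\mu$ and $\nu$, the sum of the probabilities of the events $D_z$ over one column is negligible.
\end{lemma}

\begin{proof}
Consider $\mu$, and let $\bar p(x)$ be the probability that $x$ is rare. The event $D_z$ depends on $B=B(z,w/4+1)$, where all heights differ from $h$ by at least $w/2$. By (\ref{profile}), on $B$ the function $\bar p$ is at most $1/2-w/(3N)$ and varies by $o(1)$. Moreover, the sum of $\bar p$ over a column is at most $CN$.

If $\bar p(z)\le1/12$, then $\bar p\le1/10$ on $B$. There are at most $6\cdot5^{j-1}$ self-avoiding paths with $j$ steps from $z$, so (\ref{neg}) gives $\mu(D_z)\le C\bar p(z)2^{-w/4}$. These terms have a negligible sum.

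There are at most $CN$ other sites in the column, and for each of them $\bar p\ge1/20$ on $B$. Under the product measure on $B$ with the same marginals as $\mu$, (P1) and (P2) bound the probability of $D_z$ by
$$C\exp\big(-cw(w/N)^{4/3}\big)=C\exp(-cN^{7\epsilon/3}).$$
Theorem \ref{indep} applies to $B$ and this product measure, with $\kappa\le N^{-1/2}$ and $s=N^{\epsilon/2}$. So $\mu(D_z)$ is negligible, uniformly in these $z$. For $\nu$ the proof is the same, without the last step.
\end{proof}

The barriers in the next proof are the ones used for uniqueness in \cite{N1,N}.

\begin{lemma}\label{local}
Under both $\mu$ and $\nu$, the following holds outside an event of negligible probability: an edge $e$ with $|a(e)|\le L$ belongs to $F$ if and only if it has arms in $A$.
\end{lemma}

\begin{proof}
Let $A^+$ and $A^-$ be the windows with $I=[L+2,2L]$ and $I=[-2L,-L-2]$. An edge with arms in $A^\pm$ forms, with these arms, a vertical crossing of $A^\pm$, which we call a \emph{barrier}. Each of $A^\pm$ contains $cL/w$ disjoint windows as in Lemma \ref{gplemma}(a). So the $\nu$-probability that it has no barrier is at most $\exp(-c\sigma^{-1/4}L/w)\le\exp(-cN^{1/5})$. By (\ref{transfer}), the $\mu$-probability is negligible too.

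By Lemma \ref{rare}, we may therefore assume that both barriers exist, and that no $D_z$ occurs with $|a(z)|\le2L$. Let $|a(e)|\le L$. If $e$ is in $F$ or has arms in $A$, then $|b(e)-h|\le w$, since otherwise $D_z$ would occur at its rare endpoint.

Suppose that $e\in F$. Follow an occupied path from $e$ to the source, until it first meets a barrier or one of the heights $h\pm2w$. By planarity it stays in $A$ until then. It cannot stop at height $h+2w$, since $D_z$ would occur there. If it meets a barrier, it does so on the occupied arm, and we follow that arm to the bottom of $A$. In all cases $e$ has an occupied arm in $A$. Starting from a vacant path that goes from $e$ to a height above $h+2w$, we obtain the vacant arm in the same way.

Conversely, suppose that $e$ has arms in $A$, and let $I=[-2L,2L]$. The parallelogram $I\times[h-2w,h-w-1]$ has no vacant vertical crossing, so it has an occupied horizontal crossing. This crossing meets the occupied arm of $e$. The parallelogram $I\times[-N,h-w-1]$ has no vacant horizontal crossing, so it has an occupied vertical crossing. This joins the previous crossing to the source. Hence one endpoint of $e$ is in the land.

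In the same way, the other endpoint is joined by a vacant path to $I\times\{b\}$ for every $b\ge h+2w$. For $b$ large, $I\times[b,\infty)$ is entirely vacant. So this endpoint is in the sea.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

By (\ref{transfer}), $\mu$ and $\nu$ can be coupled to agree on $A$ with probability $1-O(N^{-\epsilon/4})$. By Lemma \ref{local}, the fronts then agree in the columns $|a|\le L$, up to an event of negligible probability. Since $\epsilon$ can be arbitrarily small, this proves (iv).

Now fix $\epsilon=1/35$, and let $\mathcal{E}$ be the set of edges in column $0$. Lemma \ref{local} and (\ref{transfer}) give
\begin{equation}\label{twopoint}
\mu(e,f\in F)=\big(1+O(N^{-\epsilon/4})\big)\,\nu(e,f\in F)+\text{negligible},
\end{equation}
uniformly over $e\in\mathcal{E}$ and $f$ within distance $\sigma$ of $e$, including $f=e$.

We shall sum (\ref{twopoint}) over $e$, so we need to discard the very high edges. By (\ref{profile}), $p(b)\le1/10$ for $b\ge N^2/2$. If $e\in F$ and $b(e)\ge N^2$, then an occupied self-avoiding path with $b(e)/2$ steps starts from $e$. Counting paths as in Lemma \ref{rare} gives
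\begin{equation}\label{tail}
\mu(e\in F)\le C2^{-b(e)/2}\qquad(b(e)\ge N^2).
\end{equation}
Under $\nu$ there are no such edges, and neither front has an edge below height $-N$.

The measure $\mu$ is ergodic under horizontal translations, being a factor of the independent clocks. So is $\nu$. By (\ref{tail}), the ergodic theorem applies to the column sums that define our quantities. Under either measure it gives
\begin{equation}\label{ergodic}
\mathcal{L}=\sum_{e\in\mathcal{E}}\PP(e\in F),\qquad\mathcal{M}(r)=\frac1{\mathcal{L}}\sum_{e\in\mathcal{E}}\ \sum_{f:\,|f-e|\le r}\PP(e,f\in F),
\end{equation}
and $\mathcal{H}$ and $\mathcal{W}$ are the mean and the standard deviation of $b(e)$ for the weights $\PP(e\in F)/\mathcal{L}$ on $\mathcal{E}$. Here we need $\mathcal{L}>0$, which is part of what we prove next.

We first evaluate these quantities for $\nu$. Lemmas \ref{gplemma} and \ref{local} show that
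\begin{equation}\label{onepoint}
c\,\sigma^{-1/4}\mathbf{1}_{k(e)\le1}\le\nu(e\in F)\le C\sigma^{-1/4}\exp(-ck(e)).
\end{equation}
Hence $\mathcal{L}^*\asymp\sigma^{3/4}=N^{3/7}$ and $\mathcal{W}^*\asymp\sigma$. The position of this front is $h+O(1)$, because $\nu$ is invariant under a half-turn about a site of height $h$, combined with the exchange of colors. Summing Lemma \ref{gplemma}(b) gives $\mathcal{M}^*(r)\le Cr^{7/4}$ for $1\le r\le\sigma$.

For the lower bound, let $n_z$ be the number of edges of $F$ in $B(z,r/2)$. If $|b(z)-h|\le\sigma/4$, then (\ref{onepoint}) and Lemma \ref{gplemma}(c) give
$$\EE_\nu[n_z^2]\ge\frac{\EE_\nu[n_z]^2}{\nu(n_z>0)}\ge c\,\frac{r^4\sigma^{-1/2}}{(r/\sigma)^{1/4}}=c\,r^{15/4}\sigma^{-1/4}.$$
A given pair of edges is counted in $n_z^2$ for at most $Cr^2$ sites $z$. By horizontal invariance,
$$c\,r^{15/4}\sigma^{3/4}\le\sum_{z:\,a(z)=0}\EE_\nu[n_z^2]\le Cr^2\mathcal{L}^*\mathcal{M}^*(r).$$
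Thus $\mathcal{M}^*(r)\ge cr^{7/4}$.

We now insert (\ref{twopoint}) and (\ref{tail}) into (\ref{ergodic}). Polynomially many negligible errors have a negligible sum. So the two sums in (\ref{ergodic}), as well as $\sum_{e\in\mathcal{E}}(b(e)-h)^2\PP(e\in F)$, change by a factor $1+O(N^{-\epsilon/4})$ when $\nu$ is replaced by $\mu$. The sum $\sum_{e\in\mathcal{E}}(b(e)-h)\PP(e\in F)$ changes by $O(N^{-\epsilon/4}\sigma\mathcal{L}^*)$. This proves (ii) and (iii).

It remains to see that $F$ is one path. It is a.s.\ non-empty, since $\mathcal{L}>0$. The dual edges between occupied and vacant sites form disjoint simple curves, each a loop or a bi-infinite path. Along one curve the occupied sites are connected, and so are the vacant sites. Hence $F$ is a union of such curves. Any one of them separates the plane, with the land on one side and the sea on the other, so it contains every edge of $F$. It is not a loop, because the land and the sea are both infinite. \qed

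\begin{remark}
In a ball of radius $o(t^{1/4})$ centered at height $h$, Theorem \ref{indep} applies with $q\equiv1/2$ and $\kappa\to0$. On these scales the gas is critical percolation, up to an error that vanishes in total variation.
\end{remark}

\section{Model with a sink}

We now add an absorbing boundary and let the gas reach its steady state. For $N$ even, take
$$Z=\{b\le0\}\cup\{b\ge N\},\qquad\eta_0=\mathbf{1}_{\{b\le0\}},\qquad t=\infty.$$
A constant current then flows through the strip. By (\ref{backward}), the density is $1-b/N$ for $0\le b\le N$. This is exactly the parameter (\ref{gp}) with $h=N/2$.

\begin{theorem}
For large even $N$, all the conclusions of Theorem \ref{main} hold for this steady state. In (iv), the two fronts can be made to agree in the columns $|a|\le N^{10/7-\epsilon}$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} used the source model only through (\ref{profile}), (\ref{neg}), ergodicity, and Theorem \ref{indep} with $R=cN$. All of these hold here. Since $p=q$, the second term of $\kappa$ vanishes. We may therefore take $L=N^{10/7-3\epsilon}$ in the definition of $A$, and still have
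$$\kappa\le CLw\,\frac{\log N}{N^2}\le CN^{-\epsilon}.$$
This gives (\ref{transfer}), and the rest of the proof is unchanged.
\end{proof}

\section{Model without a gradient}\label{flat}

Finally, take $Z=\emptyset$, and start with the even rows occupied and the odd rows vacant. Then $|p_t-1/2|=\frac12\exp(-4t/3)$ at every site. Let $\Lambda=[1,n]\times[1,n]$, where $n=n(t)\to\infty$ as $t\to\infty$. Declare the outer boundary of $\Lambda$ occupied along two adjacent sides and vacant along the other two. The \emph{exploration path} is the resulting interface between two opposite corners.

\begin{theorem}
Compare the restriction of $\eta_t$ to $\Lambda$ with critical percolation.
\begin{enumerate}[(i)]
\item Their total variation distance tends to $0$ if $n/\sqrt t\to0$, and to $1$ if $n/\sqrt t\to\infty$.
\item If $n^{7/4}\log^2t=o(t)$, the total variation distance between the laws of the two exploration paths tends to $0$. In particular, the exploration path of the gas, rescaled by $1/n$, converges in law to SLE(6).
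\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first claim is Theorem \ref{indep} with $R=\sqrt t$ and $q\equiv1/2$. For the second, write $\eta_t$ as the sum of the processes started from $\eta_0\mathbf{1}_\Lambda$ and $\eta_0\mathbf{1}_{\Lambda^c}$, with the same clocks. The number of particles in $\Lambda$ is its initial value, minus the number of particles of the first process outside $\Lambda$, plus the number of particles of the second inside $\Lambda$. By negative correlation, each of these two counts has variance at most its mean, which is at most
$$\sum_{x\in\Lambda}P_t(x,\Lambda^c)\le\sum_{x\in\Lambda}\min\Big(1,\frac t{\dist(x,\Lambda^c)^2}\Big)\le Cn\sqrt t=o(n^2).$$
So with probability tending to $1$, the number of particles in $\Lambda$ lies in a deterministic interval of length $o(n)$. For critical percolation, this event has probability $o(1)$.

(ii) We use a theorem of Sherstov, Storozhenko and Wu \cite{SSW}. If a function $T:\{-1,1\}^k\to\{0,1\}$ is computed by a decision tree of depth $d$, its Fourier coefficients satisfy
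$$\sum_{|S|=m}|\widehat T(S)|\le C^m\sqrt{\binom dm(1+\log k)^{m-1}}\qquad(m\ge1).$$
Lemma \ref{cov} gives $J_t\le C(\log t)/t$. By (\ref{amgm}) with $\alpha\equiv1$, and (\ref{phi}) with $q\equiv1/2$,
$$\Big|\EE\prod_{x\in S}(2\eta_t(x)-1)\Big|\le\Big(\frac{Cm\log t}t\Big)^{m/2}\qquad(|S|=m).$$
Here $k=n^2\le t^2$, and $\binom dm\le(3d/m)^m$. So the expectations of $T$ for the gas and for critical percolation differ by at most
$$\sum_{m\ge1}\Big(\frac{Cd\log^2t}t\Big)^{m/2}.$$
Choose $d$ with $n^{7/4}=o(d)$ and $d\log^2t=o(t)$. The last sum then tends to $0$.

The exploration path is found by querying only the sites that it touches. Next to such a site, arms of both colors start and reach the boundary. By (P3), the mean number of queries for critical percolation is at most $C\sum_{x\in\Lambda}\dist(x,\Lambda^c)^{-1/4}\le Cn^{7/4}$. So $d$ queries suffice with probability $1-o(1)$.

For any set of paths, the event that the exploration ends within $d$ queries and lies in this set is computed by a tree of depth $d$. Taking the set of all paths shows that $d$ queries also suffice for the gas with probability $1-o(1)$. Taking an arbitrary set then gives the total variation bound. Convergence to SLE(6) follows from \cite{Sm,CN}.
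\end{proof}

\end{document}
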